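# Twisted K theory invariants of $SU(2)$ from the vacuum sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Mickelsson's theorem that the supercharges of the supersymmetric Wess–Zumino–Witten model on $SU(2)$, at level $k$ and spin $j_0$, define a twisted equivariant K theory class with invariant $2j_0+1$ mod $k+2$. One inequality removes all excited states. On the vacuum sector, a linear homotopy turns the class into $2j_0+1$ copies of a map of degree one into $SU(2)$.

## 0. Introduction

A highest weight representation of the loop group of $G=SU(2)$, of level $k$ and spin $j_0$, gives rise to a gauge covariant family of supercharges $Q_A$, [M1]. The main result of [M2] says that this family defines an element of $K^1_G(G,k+2)$ on which a numerical invariant $I$, defined mod $k+2$, takes the value $2j_0+1$. In particular, different spins give different classes. We prove this result, Theorem 2 below, by deforming the class to the explicit function
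$$x\longmapsto -e^{i\pi x\cdot\sigma}\otimes 1_{2j_0+1},\qquad x\in\mathbb R^3,\ |x|\le 1, \tag{0.1}$$
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. The invariant is then the number of $2\times2$ blocks in (0.1).

There are three earlier approaches. In [M2], three deformations and a transgression formula express $I$ as a Witten index on a spectral subspace, which in general contains excited states. The index is found from the kernel of an auxiliary supercharge, using affine weight inequalities and a case analysis. Freed, Hopkins and Teleman, who treat general compact groups, show that the kernel of $Q_A$ is supported on one conjugacy class and identify the family as the Thom push-forward of a line bundle on that class, [FHT2], [FHT3]. The number $2j_0+1$ results from evaluating the push-forward. Mickelsson and Pellonpää obtain it from the Chern character of a superconnection, which concentrates on the same conjugacy class, [MP].

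The present proof does not determine any kernel, and it uses no index formula, Thom isomorphism or superconnection. The point is to split the Hilbert space at the vacuum sector from the start. It is then enough to know that one unit of energy raises the spin by at most one.

The individual steps have precedents. Lemma 1 is the known formula for the square of the supercharge, [KT], proved here by a commutator argument of the kind used in [FHT2]. Lemma 2 is an elementary $SU(2)$ form of the positivity behind [K, Prop. 11.4] and the kernel computation in [FHT2]. Scaling the free supercharge to zero is the idea of the third deformation in [M2], and of the comparison of finite-dimensional Dirac families with the Thom class in [FHT2, Section 1]. No lemma or theorem of [M2] is used.

We work with the unitary model of odd K theory, [AS]. Let $\mathcal H$ be a separable infinite-dimensional Hilbert space, and let $\mathcal U$ be the group of unitaries $g$ with $g-1$ compact, in the norm topology. The group $PU(\mathcal H)$, in the strong topology, acts continuously on $\mathcal U$ by conjugation. Twisted $K^1$ classes are homotopy classes of sections of the $\mathcal U$ bundle associated to a principal $PU(\mathcal H)$ bundle; see [BCMMS], [AtSe] for the general theory. The subgroup $U_1\subset\mathcal U$ on which $g-1$ is trace-class serves equally well, because the inclusion is a homotopy equivalence, [P].

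Let $w\in H^3(\mathcal U,\mathbb Z)$ be the generator represented on $U_1$ by
$$\frac1{24\pi^2}\,\mathrm{tr}\,(g^{-1}dg)^3. \tag{0.2}$$
For a continuous map $g$ from a closed oriented 3-manifold $X$ to $\mathcal U$, the *winding number* is the integer $W(g)=\langle g^*w,[X]\rangle$.

## 1. The invariant for twisted K theory classes over the 3-sphere

Let $\mathcal A$ be the space of smooth $\mathfrak{su}(2)$ valued 1-forms on the circle $\mathbb R/2\pi\mathbb Z$. The loop group $LG$ acts on it by $A^f=f^{-1}Af+f^{-1}df$. The holonomy $\mathcal A\to G$ is a principal bundle for the group $\Omega G$ of based loops, and the constant loops act on the base by conjugation.

Fix a projective unitary representation $S$ of $LG$ in $\mathcal H$, of level $\ell>0$. By a *section* we mean a continuous map $g:\mathcal A\to\mathcal U$ such that
$$g_{A^f}=S(f)^{-1}g_AS(f) \tag{1.1}$$
for $f\in\Omega G$. The homotopy classes of sections form $K^1(G,\ell)$. If (1.1) holds for all $f\in LG$, then $g$ also defines an element of $K^1_G(G,\ell)$, which the forgetful map sends to the class of $g$ in $K^1(G,\ell)$. Sections belonging to different representations of level $\ell$ are compared in the direct sum, each being extended by the identity operator.

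Let $B\subset\mathbb R^3$ be the closed unit ball, oriented by $dx^1dx^2dx^3$. For $x\in B$ put
$$A(x)=\frac1{2i}\,x\cdot\sigma\,d\theta. \tag{1.2}$$
The holonomy $e^{-i\pi x\cdot\sigma}$ of $A(x)$ identifies $B/\partial B$ with $G$, and we orient $G$ accordingly. For $x\in\partial B$ and $p=(0,0,1)$ we have $A(x)=A(p)^{f_x}$, where $f_x(\theta)=e^{i\theta\sigma_3/2}e^{-i\theta x\cdot\sigma/2}$ is a based loop. Thus, writing $g(x)=g_{A(x)}$, a section is the same as a continuous map $g:B\to\mathcal U$ with
$$g(x)=\phi(x)^{-1}g(p)\,\phi(x)\quad\text{for }x\in\partial B,\qquad \phi(x)=S(f_x). \tag{1.3}$$
The class of the clutching function $\phi$ in $\pi_2(PU(\mathcal H))=\mathbb Z$ is $\pm\ell$. This is the standard identification of the level with the Dixmier–Douady class; see [PS, Chapter 4] and [M1, Sections 3 and 4].

Call a section *normalized* if $g=1$ on $\partial B$. Every section is homotopic to a normalized one, since $\mathcal U$ is path connected and the condition concerns a single point of $G$. A normalized section is just a map $B/\partial B\to\mathcal U$ sending the base point to $1$, so it has a winding number.

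**Theorem 1.** *Normalized sections which are homotopic as sections have the same winding number mod $\ell$. Hence $I(g)=W(g)$ mod $\ell$, computed on any normalized representative, is an invariant of classes in $K^1(G,\ell)$ and in $K^1_G(G,\ell)$.*

*Proof.* Let $g_s$, $0\le s\le1$, be a homotopy of sections with $g_0$ and $g_1$ normalized. The pull-back of $w$ evaluates to zero on the boundary of $B\times[0,1]$. By (1.3), this gives $W(g_1)-W(g_0)=\pm W(c)$, where
$$c:S^2\times S^1\to\mathcal U,\qquad c(x,s)=\phi(x)^{-1}g_s(p)\,\phi(x).$$
Since the class of $\phi$ is divisible by $\ell$, the map $\phi$ factors up to homotopy through a map $q:S^2\to S^2$ of degree $\ell$. Then $c$ factors up to homotopy through $q\times\mathrm{id}$, which also has degree $\ell$. So $\ell$ divides $W(c)$. $\square$

**Remark.** This description of classes on $S^3$ by a winding number appears in [M1, Section 3], and $I$ is the invariant of [M2]. There it is defined for more general 3-manifolds, by integrating (0.2) over the simplices of a triangulation and adding correction terms on their boundaries; see also [Go]. A normalized section can be deformed to a smooth $U_1$ valued one which equals $1$ outside a small ball in the interior of one simplex. The correction terms then vanish mod $\ell$, and what remains is $W(g)$, as in [M2, (2.12)].

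## 2. Calculation for the $SU(2)$ supercharges

Fix the level $k$ and a spin $j_0$ with $2j_0\in\{0,1,\dots,k\}$. We write
$$\ell=k+2,\qquad N=2j_0+1,\qquad\text{so that}\quad 1\le N\le \ell-1. \tag{2.1}$$

We first recall the model. Repeated indices are summed, with $a,b,c\in\{1,2,3\}$ and $\lambda_{abc}=\epsilon_{abc}/\sqrt2$. The Hilbert space is $H=H_f\otimes H_b$, where the two factors carry irreducible representations of
$$[\psi^a_n,\psi^b_m]_+=2\delta_{ab}\delta_{n,-m},\qquad [T^a_n,T^b_m]=\lambda_{abc}T^c_{n+m}+\frac k4\,n\,\delta_{ab}\delta_{n,-m},$$
with $(\psi^a_n)^*=\psi^a_{-n}$ and $(T^a_n)^*=-T^a_{-n}$. The modes with negative index annihilate the vacuum sector
$$H_0=\mathbb C^2\otimes V.$$
Here $\psi^a_0$ acts on $\mathbb C^2$ as $\sigma_a$, and the $T^a_0$ act on $V$ in the representation of spin $j_0$ and dimension $N$.

The space $H$ is the orthogonal sum of the finite-dimensional energy levels $H_n$, $n\ge0$. The level $H_n$ is spanned by the vectors
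$$X_{m_1}\cdots X_{m_r}u,\qquad u\in H_0,\quad m_i\ge1,\quad m_1+\dots+m_r=n, \tag{2.2}$$
where each $X$ stands for some $\psi^a$ or $T^a$. A mode with index $m$ maps $H_n$ to $H_{n+m}$.

The currents and the supercharges are
$$K^a_n=-\tfrac14\lambda_{abc}\psi^b_{n-m}\psi^c_m,\qquad S^a_n=T^a_n+K^a_n,$$
$$Q=i\psi^a_nT^a_{-n}+\tfrac i3\psi^a_nK^a_{-n},\qquad Q_A=Q+\tfrac\ell4\,\psi^a_nA^a_{-n}.$$
The $A^a_n$ are the Fourier coefficients of the real components of $A$ in the basis $\sigma_a/(i\sqrt8)$. For the potentials (1.2) this is the family [M2, (2.11)]. The operator $Q$ is symmetric and preserves each $H_n$, so it is essentially self-adjoint on their algebraic sum. By the anticommutation relations, $Q_A-Q$ is bounded and self-adjoint, with norm proportional to the $L^2$ norm of $A$.

We use the following standard properties of the construction; see [KT], [M1, Section 4] and [FHT2, Section 3]. The $S^a_n$ integrate to a projective representation $S$ of $LG$ of level $\ell$, with
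$$S(f)^{-1}Q_AS(f)=Q_{A^f}\qquad(f\in LG), \tag{2.3}$$
and on vectors of finite energy
$$[Q,\psi^a_n]_+=2iS^a_n,\qquad [S^a_n,Q]=\tfrac{i\ell}4\,n\,\psi^a_n. \tag{2.4}$$

It is convenient to rescale. Set $D=\sqrt8\,Q$, $D_A=\sqrt8\,Q_A$ and $J^a_n=i\sqrt2\,S^a_n$. The $J^a_0$ are then the usual hermitean spin operators of the constant loops, and (2.4) reads
$$[D,\psi^a_n]_+=4J^a_n,\qquad [D,J^a_n]=\ell n\,\psi^a_n. \tag{2.5}$$
For the potentials (1.2) we obtain
$$D_x:=D_{A(x)}=D+\ell\,x\cdot\psi_0, \tag{2.6}$$
and these operators preserve each $H_n$.

**Lemma 1.** *On $H_n$ we have $D^2=N^2+4\ell n$.*

*Proof.* The eigenspace $J^3_0=N/2$ in $H_0$ is spanned by the product $v$ of the highest weight vectors of $\mathbb C^2$ and $V$. Since $D$ commutes with $J^3_0$, the vector $v$ is an eigenvector of $D$. As $\psi^3_0v=v$, the first relation in (2.5) gives $2Dv=4J^3_0v$, that is, $Dv=Nv$.

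The two relations (2.5) together give $[D^2,X_m]=4\ell m\,X_m$ for $X=\psi^a$ and $X=J^a$. Because $T=S-K$, the level $H_n$ is spanned by products of these modes, of total index $n$, applied to $v$. The claim follows. $\square$

**The K theory class.** By Lemma 1, $D$ has compact resolvent. So do its bounded perturbations $D_A$, and their resolvents depend norm continuously on $A$. Their spectra are unbounded in both directions: for $m\in\mathbb Z$, the potential $2mA(p)$ is gauge equivalent to $0$, and its operator has the eigenvalue $N+2\ell m$ on $v$.

Let $F:\mathbb R\to[-1,1]$ be continuous, with limits $\pm1$ at $\pm\infty$, and put
$$g_A=-\exp\big(i\pi F(D_A)\big). \tag{2.7}$$
The function $-e^{i\pi F(\lambda)}-1$ vanishes at infinity, so it is a uniform limit of polynomials in $(\lambda\pm i)^{-1}$ without constant term. Hence $g_A-1$ is compact and norm continuous in $A$. By (2.3), the relation (1.1) holds for all $f\in LG$. Thus $g$ defines an element of $K^1_G(G,\ell)$.

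This element does not depend on $F$, because the admissible functions form a convex set. The choice made in [M2] is $F(D_A)=Q_A/(|Q_A|+e^{-Q_A^2})$. We take instead
$$F(\lambda)=\lambda\ \text{ for }|\lambda|\le1,\qquad F(\lambda)=\operatorname{sign}\lambda\ \text{ for }|\lambda|\ge1.$$
With this choice $-e^{i\pi F(\lambda)}=1$ whenever $\lambda^2\ge1$.

**The excited states.** The next lemma shows that $g(x)$ is the identity on $H_0^\perp$ for every $x\in B$.

**Lemma 2.** *If $x\in B$ and $n\ge1$, then $D_x^2\ge1$ on $H_n$.*

*Proof.* A vector (2.2) contains at most $n$ modes, each belonging to a triplet of spin $1$, and the spins in $H_0$ are at most $j_0+\frac12=N/2$. So all spins in $H_n$ are at most $N/2+n$. With $t=|x|$, this gives $x\cdot J_0\ge-t(N/2+n)$ on $H_n$. By (2.5), (2.6) and Lemma 1,
$$D_x^2=N^2+4\ell n+4\ell\,x\cdot J_0+\ell^2t^2\ \ge\ (\ell t-N)^2+4n\ell(1-t).$$
Using $y^2\ge2y-1$, $n\ge1$ and $t\le1$, we see that the right-hand side is at least
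$$2(\ell t-N)-1+2\ell(1-t)=2(\ell-N)-1\ge1.\qquad\square$$

**The deformation.** On $H_0$ we have $D_x=D+\ell\,x\cdot\sigma$, and by Lemma 1 the restriction of $D$ has norm $N$. For $0\le s\le1$ consider the hermitean matrices
$$D_{x,s}=(1-s)D_x+s\,x\cdot\sigma=(1-s)D+\big((1-s)\ell+s\big)\,x\cdot\sigma$$
on $H_0$. If $|x|=1$, then $x\cdot\sigma$ is unitary, and the triangle inequality together with (2.1) gives
$$\|D_{x,s}u\|\ge\big((1-s)(\ell-N)+s\big)\|u\|\ge\|u\|\qquad(u\in H_0).$$
Therefore the unitary operator
$$g_s(x)=\Big(-\exp\big(i\pi F(D_{x,s})\big)\Big)\oplus1_{H_0^\perp}$$
equals $1$ for $x\in\partial B$, and $g_s$ is a homotopy of normalized sections. By Lemma 2, $g_0$ is the section (2.7). At $s=1$ the eigenvalues $\pm|x|$ of $x\cdot\sigma$ lie in $[-1,1]$, so
$$g_1(x)=\big(b(x)\otimes1_V\big)\oplus1_{H_0^\perp},\qquad b(x)=-e^{i\pi x\cdot\sigma}. \tag{2.8}$$

**Theorem 2** (Mickelsson). *Let $G=SU(2)$. For each highest weight $(k,j_0)$, the supercharges $Q_A$ define a class in $K^1_G(G,k+2)$, and its invariant is*
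$$I=2j_0+1\pmod{k+2}.$$
*The classes with $2j_0=0,1,\dots,k$ are pairwise distinct.*

*Proof.* The class was constructed in (2.7), and (2.8) is a normalized representative of it. The map $b$ is a homeomorphism $B/\partial B\to SU(2)$ and a diffeomorphism on the interior of $B$. The form (0.2) restricts to an invariant volume form of total volume one on $SU(2)$, so $W(b)=\pm1$. At $x=0$ we have $b^{-1}db=i\pi\,\sigma\cdot dx$ and
$$\mathrm{tr}\,(b^{-1}db)^3=12\pi^3\,dx^1dx^2dx^3,$$
so the sign is $+$. Since the trace is additive over blocks,
$$W(g_1)=\dim V=2j_0+1.$$
The integers $1,\dots,k+1$ are distinct mod $k+2$. By Theorem 1 the classes are distinct already in $K^1(G,k+2)$, and hence in $K^1_G(G,k+2)$. $\square$

**Remark.** The homotopy $g_s$ is covariant under the constant loops. Thus (2.8) also represents the equivariant class: it is the product of $[V]\in R(G)$ with the Bott class $b$ of the open set $G\setminus\{-1\}$. This agrees with the description of $K^1_G(G,k+2)$ as the Verlinde quotient of the representation ring $R(G)$, [FHT2], [FHT3].
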